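# The Size of Private Proximity Retrieval Codes for All Parameters

Claude

*Autonomous unpublished manuscript*

**Abstract.** An $(L,s,r)$ *private proximity retrieval intersection covering* (*PPRIC*) code is a set of binary words of length $L$ and weight $s$ whose Hamming balls of radius $r+s$ intersect in the ball of radius $r$ around zero. The minimum size $N(L,s,r)$ of such a code is the number of servers in a private proximity retrieval scheme. Zhang, Yaakobi, and Etzion bounded it from below by the covering number $c(L,L-s,r+2)$, and determined it when $L/s$ is at least about $3r/4+2$. We prove that, whenever the code exists,
$$N(L,s,r)=\Theta\Big(c(L,L-s,r+2)+\frac{\ln\rho}{\ln\ln(16\rho)}\Big),\qquad \rho=\frac{L}{L-2s},$$
with absolute implied constants. For fixed $r$ and $s/L\to1/2$ we obtain the sharp value $(2+o(1))\ln\rho/\ln\ln\rho$. We also show that the covering bound is attained exactly whenever it is smaller than $\binom{r+4}{2}$.

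## I. Introduction

### A. Private Proximity Retrieval and Covering Designs

A user holds a record in $\mathbb F_2^L$ and wants the indices of all database records within Hamming distance $r$ of it. The database is replicated on non-colluding servers. In the scheme of [3], [13], each server receives the record masked by a word of weight $s$, and reports the records within distance $r+s$ of what it received. The user then intersects the answers. The result is always correct when the set $C$ of masks satisfies
$$B(\mathbf 0,r)=\bigcap_{z\in C}B(z,r+s).$$
Such a set is an $(L,s,r)$ *PPRIC code*, and its minimum size is denoted by $N(L,s,r)$. For $r<L$, a code exists exactly when $L\ge 2s+r+1$. For long records, the fraction of the record hidden from each server approaches the binary entropy of $s/L$. High privacy therefore means that $s/L$ is close to $1/2$.

An $(n,k,t)$ *covering design* is a family of $k$-subsets (blocks) of an $n$-set such that every $t$-subset lies in a block. Let $c(n,k,t)$ be the least number of blocks. Zhang, Yaakobi, and Etzion [13, Corollary 14] proved that
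$$N(L,s,r)\ge c(L,L-s,r+2).\tag{1}$$
Their main theorem [13, Theorem 43], which builds on work of Mills [8] and Todorov [12], gives $N(L,s,r)$ when $L/s$ is at least about $3r/4+2$. The values in this range are at most $(3r+12)/2$. They also showed that (1) can be strict, by proving that $N(L,s,0)>6$ for $2<L/s<17/8$.

They asked when (1) is tight, how large the gap can be, and whether there is a range in which every covering design gives a PPRIC code. They also asked for the value of $N(2s+r+1,s,r)$, for which their upper bound is polynomial in $s$. We know of no later improvement of these results.

### B. Our Contribution

Write
$$c=c(L,L-s,r+2),\qquad \rho=\frac{L}{L-2s},\qquad \Lambda=\frac{\ln\rho}{\ln\ln(16\rho)}.$$
Our main result, Theorem 18, states that for all $s\ge1$, $r\ge0$, and $L\ge2s+r+1$,
$$\max\{c,\ (2-o(1))\Lambda\}\ \le\ N(L,s,r)\ \le\ Kc+(2+o(1))\Lambda .$$
Here $K$ is an absolute constant, and $o(1)$ is a function of $\rho$ alone which tends to zero as $\rho\to\infty$. Thus, up to a constant factor, the term $\Lambda$ accounts for the whole gap in (1).

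For fixed $r$ and $\rho\to\infty$, the two bounds agree asymptotically. In particular, the ratio $N(L,s,r)/c$ is unbounded for every $r$, and
$$N(2s+r+1,s,r)=(2+o(1))\frac{\ln s}{\ln\ln s}.$$

We also prove that every covering design with fewer than $\binom{r+4}2$ blocks gives a PPRIC code, and that this threshold is best possible. This extends equality in (1) to the range $(L-r)/s\ge(1+o(1))r/\ln r$.

The upper bound has two main ingredients. The first is that, for large blocks, raising the strength of a covering design by one costs only a constant factor. The second is a coin-weighing construction which tolerates an error of $r$ in every weighing. The closest earlier work on the second point concerns the error-free problem of deciding whether all coins have the same weight. We adapt the cone argument of Kozlov and Vũ [7] for our lower bound. For our upper bound we use the ill-conditioned matrices of Alon and Vũ [1], which extend a construction of Håstad [5].

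### C. Paper Organization

Section II sets up the notation and treats small covering designs. Section III shows how to raise the strength of a covering design. Lower bounds on $N(L,s,r)$ are proved in Section IV-A, the constructions appear in Section IV-B, and the two are combined in Section IV-C. Section V discusses what remains open.

## II. PPRIC Codes and Basic Properties

### A. Basic Definitions

We identify a word with its support in $[L]=\{1,\dots,L\}$ and put $\sigma=s/L$. The parameters are *admissible* if $s\ge1$, $r\ge0$, and $L\ge2s+r+1$. Implied constants are absolute unless a subscript indicates otherwise. The distance between a set $Y$ and an $s$-set $F$ is $s+|Y|-2|Y\cap F|$, which suggests the following terms.

**Definition 1.** A set $Y\subseteq[L]$ *passes* an $s$-set $F$ if $|Y|-2|Y\cap F|\le r$. Otherwise $F$ *rejects* $Y$. A family of $s$-sets rejects $Y$ if one of its members does. It *forces* a property if every set which passes all its members has that property.

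Sets of size at most $r$ pass every $F$. Hence a family is a PPRIC code if and only if it forces $|Y|\le r$.

A set of size $r+2\gamma-1$ or $r+2\gamma$, where $\gamma\ge1$, has *index* $\gamma$. It is rejected by $F$ exactly when $|Y\cap F|<\gamma$. In particular, every $s$-set rejects all sets of index greater than $s$.

A family is *$t$-avoiding* if every set of at most $t$ points is disjoint from one of its members. Taking complements shows that $c(L,L-s,t)$ is the least size of a $t$-avoiding family of $s$-sets. Such a family has at least $t+1$ members.

Let
$$Q(w,u,j)=\binom{w-j}{u}\Big/\binom wu$$
be the probability that a random $u$-subset of a $w$-set misses a given $j$-subset. For $u+j\le w$ it equals $\prod_{l=0}^{j-1}\big(1-\frac{u}{w-l}\big)$. The next lemma is a version of the standard blow-up construction; compare the grain-sets of [13].

**Lemma 2.** Let $W$ be a $w$-set, and let $0\le u\le 3w/4$ and $1\le j\le w$ be integers. There is a random set $G\subseteq W$, always of size at least $u$, which misses each $Z\subseteq W$ with $|Z|\le j$ with probability at least $Q(w,u,j)/2$. Among the corresponding events $\{G\cap Z=\varnothing\}$, at most $\exp(O(j\ln(2+uj/w)))$ are distinct.

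*Proof.* Put $\alpha=u/w$ and $n_0=\lceil100j(1+\alpha j)\rceil$. If $w\le n_0$, let $G$ be a uniform $u$-subset, and call each point a grain.

Otherwise put $b=\lfloor w/n_0\rfloor$ and $n=\lfloor w/b\rfloor$, so that $n_0\le n\le2n_0$. Fix $n$ disjoint grains of size $b$. Let $G$ be the union of $u'=\lceil u/b\rceil\le\alpha n+2$ of them, chosen uniformly. Since
$$\frac{u'}{n-j}\le\alpha+\frac{\alpha j+2}{n-j}\le\alpha+\frac1{40j},$$
the probability of missing $Z$ is at least
$$\Big(1-\alpha-\frac1{40j}\Big)^j\ge\frac{(1-\alpha)^j}{2}\ge \frac{Q(w,u,j)}2 .$$

In both cases the event depends only on which grains meet $Z$. This leaves at most $(2en_0/j)^j$ possibilities. ∎

Take independent copies of $G$, shrink each to size $s$, and apply the union bound. For $s\le L/2$ and $1\le j\le L-s$ this gives
$$c(L,L-s,j)=O\Big(\frac{j\ln(2+\sigma j)}{Q(L,s,j)}\Big).\tag{2}$$

### B. Small Covering Designs Are PPRIC Codes

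**Theorem 3.** Let $L,s,r$ be admissible. If an $(L,L-s,r+2)$ covering design has fewer than $\binom{r+4}2$ blocks, then the complements of its blocks form an $(L,s,r)$ PPRIC code. Hence equality holds in (1) whenever $c<\binom{r+4}2$.

*Proof.* Suppose that a set $Y$ of index $\gamma$ passes all the complements. Then $2\le\gamma\le s$. After adding a point if necessary, $|Y|=r+2\gamma$, and every block contains at most $r+\gamma$ points of $Y$. The blocks cover all $(r+2)$-subsets of $Y$, so there are at least $c(r+2\gamma,r+\gamma,r+2)$ of them.

Every point of a $(2\gamma,\gamma,2)$ covering design lies in at least three blocks, since $2(\gamma-1)<2\gamma-1$. Thus $c(2\gamma,\gamma,2)\ge6$. Schönheim's inequality [11], $c(n,k,t)\ge\frac nk\,c(n-1,k-1,t-1)$, now gives
$$c(r+2\gamma,r+\gamma,r+2)\ge6\prod_{i=1}^r\frac{i+2\gamma}{i+\gamma}\ge6\prod_{i=1}^r\frac{i+4}{i+2}=\binom{r+4}2,$$
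a contradiction. ∎

The first assertion is best possible for every $r$, every $s\ge2$, and all large $L$. Take all pairs in an $(r+4)$-set $Y$, and extend each pair by $s-2$ points used nowhere else. These $\binom{r+4}2$ sets are $(r+2)$-avoiding, but $Y$ passes all of them.

**Corollary 4.** For every $\eta>0$ and all sufficiently large $r$, equality holds in (1) whenever $(L-r)/s\ge(1+\eta)r/\ln r$.

*Proof.* With $t=r+2$ we have
$$\frac1{Q(L,s,t)}\le\exp\Big(\frac{st}{L-t-s}\Big)\le r^{1/(1+\eta)+o(1)}.$$
Thus $c=o(r^2)$ by (2), and Theorem 3 applies. ∎

## III. Raising the Strength of a Covering Design

In this section $t$ is any positive integer.

**Theorem 5.** There is an absolute constant $K_0$ such that, if $1\le s\le L/2$ and $t+1\le10^{-4}L$, then
$$c(L,L-s,t+1)\le K_0\,c(L,L-s,t).$$

We modify the members of an optimal $t$-avoiding family on initial segments of $[L]$. If a $(t+1)$-set $Y$ has about the expected number of points in a short segment, a modification on that segment avoids $Y$ at bounded cost. Otherwise $Y$ is split unevenly between the halves of some longer segment. Moving points into the half where $Y$ is sparse then saves enough to pay for the longer segment.

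Combining coverings on parts of the ground set is standard [4], and initial segments are used for Turán systems in [9]. The coloring in the proof is the min-wise hashing of [2].

A *sampler* consists of a window $W\subseteq[L]$, a random set $G\subseteq W$, and a family $\mathcal Z$ of subsets of $W$. It has *success* $q$ if $G$ misses each $Z\in\mathcal Z$ with probability at least $q$. It has *complexity* $E$ if at most $e^E$ of these events are distinct. A list of sets *fails* for $Z$ if all its members meet $Z$.

**Lemma 6.** Consider a sampler with success $q>0$ and complexity $E$. Let $\lambda\ge1$, $0<\beta\le1$, and $\theta=(E+\lambda+1)/(\beta\lambda)$. There are lists $\mathcal G_1,\dots,\mathcal G_L$ of values of $G$, with $|\mathcal G_\ell|=\lceil(\theta+\ell/\lambda)/q\rceil$, such that fewer than $\beta\lambda$ lists fail for each $Z\in\mathcal Z$.

*Proof.* Fill the lists independently. For a given $Z$, list $\ell$ fails with probability at most $e^{-\theta-\ell/\lambda}$. The number $X$ of failing lists therefore satisfies
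$$\mathbb E\,e^{\theta X}\le\prod_{\ell\ge1}(1+e^{-\ell/\lambda})\le e^\lambda .$$
Hence $\Pr(X\ge\beta\lambda)\le e^{-E-1}$, and the union bound completes the proof. ∎

We will use the identity
$$-\ln Q(w,u,j)=\sum_{a=0}^{u-1}\sum_{a'=0}^{j-1}\psi_w(a+a'),\qquad\psi_w(z)=\ln\frac{w-z}{w-z-1},\tag{3}$$
valid for $u+j\le w$. For $w\ge30$ and $0\le z\le0.8w$, we have
$$1/w\le\psi_w(z)\le6/w,\qquad 0\le\psi_w'(z)\le30/w^2.\tag{4}$$

**Lemma 7.** Let $0<\sigma\le1/2$ and $0<\kappa\le10^{-4}$. Let $w,u,j,d$ be integers with $0.9\sigma w\le u\le1.2\sigma w$ and $1/\sigma\le d\le j\le2\kappa w$. Put $f=\lfloor\sigma d/(60\kappa)\rfloor$. Then $u-f\ge0$, $u+f\le3w/4$, and
$$Q(w,u-f,j+d)\,Q(w,u+f,j-d)\ge Q(2w,2u,2j)\exp\Big(\frac{\sigma d^2}{120\kappa w}\Big).$$

*Proof.* We have $\sigma d/(120\kappa)\le f\le\sigma w/30$. This gives the first two claims, and (4) applies to all terms below. Pairing consecutive factors in the product formula gives $Q(2w,2u,2j)\le Q(w,u,j)^2$. Writing $\phi(u,j)=-\ln Q(w,u,j)$, it thus suffices to bound
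$$\Delta=\phi(u-f,j+d)+\phi(u+f,j-d)-2\phi(u,j).$$

Let $S(A,A')$ be the sum of $\psi_w(a+a')$ over the integers $a\in A$ and $a'\in A'$. By (3),
$$\begin{aligned}\Delta={}&S([0,u-f),[j,j+d))-S([0,u-f),[j-d,j))\\&+S([u,u+f),[0,j-d))-S([u-f,u),[0,j-d))\\&-2S([u-f,u),[j-d,j)).\end{aligned}$$
Applying (4) to each line yields
$$\Delta\le\frac{30ud^2}{w^2}+\frac{30jf^2}{w^2}-\frac{2fd}{w}.$$
The first term is at most $36\sigma d^2/w\le4320\kappa fd/w\le fd/(2w)$. The second is at most $60\kappa f^2/w\le fd/(2w)$. Hence $\Delta\le-fd/w\le-\sigma d^2/(120\kappa w)$. ∎

*Proof of Theorem 5.* Put $\lambda=L/s$ and $\kappa=(t+1)/L$. We will use $1-1.2\sigma\ge e^{-3\sigma}$, which holds for $\sigma\le1/2$.

If $\sigma(t+1)<100$, then $Q(L,s,t+1)\ge(1-1.2\sigma)^{t+1}\ge e^{-300}$. So (2) gives $c(L,L-s,t+1)=O(t)$, which suffices. Assume from now on that $\sigma(t+1)\ge100$.

*Part 1: Levels.* Choose $I\ge1$ with $100\le\sigma(t+1)2^{1-I}<200$. For $1\le i\le I$, put
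$$w_i=2^{i-1}\lfloor L2^{1-I}\rfloor,\qquad W_i=[w_i],\qquad\mu_i=\kappa w_i,\qquad h_i=\sigma\kappa w_i .$$
Then $99\le h_1<200$, $h_i=2^{i-1}h_1\ge24i^2$, and $\mu_i=\lambda h_i$.

Call a $(t+1)$-set $Y$, or an $s$-set $F$, *regular at level $i$* if, respectively,
$$\big||Y\cap W_i|-\mu_i\big|\le\frac14\Big(1+\frac1i\Big)\mu_i,\qquad\big||F\cap W_i|-\sigma w_i\big|\le\frac{\sigma w_i}{10}.$$
All such sets are regular at level $I$, because $L-w_I<2^{I-1}\le\min\{s,t+1\}/100$.

*Part 2: Samplers.* Put $b=2\lceil\lambda\rceil\le3\lambda$ and $g=\lceil1/\kappa\rceil$.

Each level $i$ has one sampler of *type A*. It is given by Lemma 2 on the window $W_i$, with $u=\lfloor1.1\sigma w_i\rfloor$ and $j=\lfloor1.5\mu_i\rfloor$. Its success is at least $\frac12(1-1.2\sigma)^j\ge\frac12e^{-5h_i}$.

Each level $i<I$ also has samplers of *type B*. Their window is $W_{i+1}$, whose halves are $W_i$ and $W_{i+1}\setminus W_i$. There is one sampler for every choice of the following data:

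- one of the two halves, called *heavy*;
- integers $j,d$ such that $j+d$ and $j-d$ are positive multiples of $b$, with $\mu_i/2\le j\le2\mu_i$ and $d\ge\mu_i/(16i^2)$;
- a multiple $u$ of $g$ with $0.9\sigma w_i\le u\le1.2\sigma w_i$.

The family $\mathcal Z$ consists of the sets with at most $j+d$ points in the heavy half and at most $j-d$ in the other. Let $f$ be as in Lemma 7, with $w=w_i$. The set $G$ is the union of two independent sets from Lemma 2, with parameters $(u-f,j+d)$ in the heavy half and $(u+f,j-d)$ in the other. Then $|G|\ge2u$, and by Lemma 7 the success is at least
$$\frac14\,Q(2w_i,2u,2j)\exp\Big(\frac{h_i}{30720\,i^4}\Big).\tag{5}$$
With this sampler we associate a fixed set $J\subseteq W_{i+1}$ of size $2j-3b$.

Level $i$ has $n_i=O(h_i^3)$ samplers in total, each of complexity $O(\lambda h_i\ln h_i)$. Apply Lemma 6 to each of them with $\beta=2^{-i}/n_i$. The values of $\beta$, over all samplers of all levels, sum to less than one. A sampler of level $i$ with success $q$ receives lists of sizes
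$$|\mathcal G_\ell|=O\big(h_i^6(1+\ell/\lambda)/q\big).\tag{6}$$

*Part 3: The new family.* Let $\mathcal F$ be the image of an optimal $t$-avoiding family under a uniform random permutation of $[L]$. Independently, choose a uniform ordering $z_1,\dots,z_L$ of $[L]$. The *color* of $F\in\mathcal F$ is the least $\ell$ with $z_\ell\in F$.

The type A sampler of level $i$ *applies* to $F$ if $F$ is regular at level $i$, and either $i=1$ or $F$ is not regular at level $i-1$. A type B sampler of level $i$ *applies* to $F$ if
$$F\cap J=\varnothing\qquad\text{and}\qquad2u-2g<|F\cap W_{i+1}|\le2u .$$

Whenever a sampler with window $W$ applies to a set $F$ of color $\ell$, form the sets $(F\setminus W)\cup G$ for all $G$ in its list $\mathcal G_\ell$. Each has at least $s$ points. Shrink each to exactly $s$ points, and call the resulting family $\mathcal F'$.

*Part 4: The family $\mathcal F'$ is $(t+1)$-avoiding.* Let $|Y|=t+1$. Call $\ell$ *bad* if, for some sampler with $Y\cap W\in\mathcal Z$, the list $\mathcal G_\ell$ fails for $Y\cap W$. The set $P=\{z_\ell:\ell\text{ is bad}\}$ has fewer than $\lambda$ points. A member of $\mathcal F$ which misses $P$ does not have a bad color.

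It therefore suffices to find $F\in\mathcal F$ and a sampler which applies to it, such that $Y\cap W\in\mathcal Z$ and $F$ misses $(Y\setminus W)\cup P$.

**Case 1:** $Y$ is regular at every level. Then $|Y\cap W_1|\ge\mu_1/2\ge\lambda+1$, so some $F\in\mathcal F$ misses $(Y\setminus W_1)\cup P$. Use the type A sampler of the first level at which $F$ is regular.

**Case 2:** There is a last level $i<I$ at which $Y$ is not regular. Let $j_1\ge j_2$ be the numbers of points of $Y$ in the halves of $W_{i+1}$. Regularity at level $i+1$ puts their average within $\frac14(1+\frac1{i+1})\mu_i$ of $\mu_i$. Irregularity at level $i$ then gives
$$\frac{j_1-j_2}2\ge\frac{\mu_i}{4i(i+1)}\ge\frac{\mu_i}{8i^2}.$$
Round $j_1$ and $j_2$ up to the nearest positive multiples of $b$, and write the results as $j+d$ and $j-d$. Since $b$ is even, $j$ and $d$ are integers. They satisfy
$$\mu_i/2\le j\le2\mu_i,\qquad d\ge\frac{\mu_i}{8i^2}-\frac b2\ge\frac{\mu_i}{16i^2}.$$

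We may take the sets $J$ in Part 2 to be initial segments, so that $J=[2j-3b]$ does not depend on $u$. The set $(Y\setminus W_{i+1})\cup J\cup P$ has at most
$$t+1-(2j-2b)+(2j-3b)+|P|\le t$$
points, so some $F\in\mathcal F$ misses it.

If $F$ is regular at level $i+1$, let $u$ be the least multiple of $g$ with $2u\ge|F\cap W_{i+1}|$. Then $0.9\sigma w_i\le u\le1.1\sigma w_i+g\le1.2\sigma w_i$. Use the type B sampler with these $j,d,u$ whose heavy half contains $j_1$ points of $Y$.

If $F$ is not regular at level $i+1$, let $i'$ be the first higher level at which it is regular. The set $Y$ is regular at level $i'$, so we can use the type A sampler of that level.

*Part 5: The size of $\mathcal F'$.* Each $F\in\mathcal F$ is a uniform $s$-set. Given $F$, its color has mean $(L+1)/(s+1)\le\lambda$. By (6), a sampler of level $i$ thus produces on average $O(h_i^6\pi/q)$ sets from $F$, where $\pi$ is the probability that it applies.

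For type A and $i=1$ this is $O(1)$. For type A and $i\ge2$, the Chernoff bound, which also holds for sampling without replacement [6], gives
$$\pi\le2e^{-\sigma w_{i-1}/300}=2e^{-h_i/(600\kappa)}\le2e^{-16h_i}.$$

For type B, conditioning on $|F\cap W_{i+1}|$ gives $\pi\le Q(2w_i,2u-2g,2j-3b)$. The sums (3) for this quantity and for $Q(2w_i,2u,2j)$ differ in at most $4gj+6bu=O(w_i)$ terms. Each term is $O(1/w_i)$ by (4). Hence $\pi=O(Q(2w_i,2u,2j))$.

Using (5), we conclude that
$$\frac{\mathbb E|\mathcal F'|}{|\mathcal F|}=O\Big(1+\sum_ih_i^6e^{-11h_i}+\sum_ih_i^9\exp\Big(-\frac{h_i}{30720\,i^4}\Big)\Big)=O(1),$$
because $h_i=\Theta(2^i)$. Some outcome of the random choices therefore proves the theorem. ∎

## IV. Bounds on the Size of PPRIC Codes

Throughout this section the parameters are admissible, and
$$t=r+2,\qquad c=c(L,L-s,t),\qquad D=L-2s\ge r+1,\qquad x=\frac{st}{L-t},\qquad p_1=Q(L,s,t).$$
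Thus $\rho=L/D$, $x\ge\sigma t$, and $p_1\le(1-\sigma)^t$.

For a vector $a\in\mathbb R^L$, write $a(Y)=\sum_{i\in Y}a_i$. An $s$-set corresponds to the $\pm1$ vector $a$ which equals $-1$ exactly on that set. These are the $\pm1$ vectors with sum $D$, and $Y$ passes the set if and only if $a(Y)\le r$.

### A. Lower Bounds on the Size of PPRIC Codes

The first bound is the usual averaging argument for coverings; compare [13, Theorem 10].

**Lemma 8.** We have $c\ge1/p_1$ and $c=\Omega\Big(\dfrac{t}{(1+x)p_1}\Big)$.

*Proof.* Put $m=L-t\ge2s-1$, and let $0\le j\le t$. Every $(m+j)$-set contains at least $j+1$ members of a $t$-avoiding family. Otherwise, deleting $j$ points would leave an $m$-set containing no member. Averaging gives
$$c\ge(j+1)\binom Ls\Big/\binom{m+j}s .$$
The choice $j=0$ proves the first claim. For $j=\min\{t,\lfloor m/s\rfloor\}$ we have $j+1\ge t/(1+x)$ and
$$\binom{m+j}s\Big/\binom ms\le\Big(1+\frac j{m-s+1}\Big)^s\le e^2,$$
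which proves the second. ∎

The next bound has no counterpart for covering designs.

**Theorem 9.** If $N=N(L,s,r)$, then
$$\rho\le(2^N+1)(N+1)N^{N/2}.$$
Consequently $N\ge(2-o(1))\Lambda$ as $\rho\to\infty$, uniformly in the parameters.

*Proof.* Write the $\pm1$ vectors of an optimal code as the rows of a matrix. Let $A$ consist of its $n\le2^N$ distinct columns, and let $m\in\mathbb Z^n$ list their multiplicities. Then $(m,D)$ lies in the cone
$$\{(y,d)\in\mathbb R_{\ge0}^{n+1}:Ay=d\mathbf 1\},$$
which has dimension at most $n$.

An extreme ray of this cone is supported on a minimal dependent set of columns of $[A\mid-\mathbf 1]$. By Cramer's rule and Hadamard's inequality, it has an integer generator with at most $N+1$ nonzero entries, each at most $N^{N/2}$. By Carathéodory's theorem,
$$(m,D)=\sum_i\alpha_i(y_i,d_i),\qquad\alpha_i\ge0,$$
with at most $n$ such generators.

The coefficients with $d_i\ge1$ sum to at most $D$. Suppose that $d_i=0$ and $\alpha_i\ge r+1$. Then $(r+1)y_i\le m$, so there is a set $Y$ with column multiplicities $(r+1)y_i$. It has more than $r$ points, and $a(Y)=0$ for every codeword $a$. This is impossible.

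Therefore $\sum_i\alpha_i\le D+2^N(r+1)\le(2^N+1)D$. Summing the coordinates of $m$ gives $L\le(2^N+1)D(N+1)N^{N/2}$. Finally, $\ln\rho\le\frac12N\ln N+O(N)$ implies the asymptotic statement. ∎

### B. Upper Bounds on the Size of PPRIC Codes

Our codes are unions of three families. Sets of small index are rejected by a covering design from Theorem 5. Sets of moderate size are rejected by a random family, and large sets by a system of weighings. We begin with the random family.

**Lemma 10.** Fix $k\ge2$, and put $E=\ln\sum_{i>r}\binom Li\le L$. There is a family of
$$1+O_k\Big(\frac{cE}{t(1+x)^{k-2}}\Big)$$
$s$-sets which rejects every set of index at least $k$.

*Proof.* If $k>s$, one set suffices, so assume $k\le s$. For $1\le\gamma\le s$, let $p_\gamma$ be the probability that a uniform $s$-set has fewer than $\gamma$ points in a given $(r+2\gamma)$-set. Every set of index $\gamma$ is rejected with probability at least $p_\gamma$.

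Let $\gamma<s$, $n=r+2\gamma$, and $m=L-n$. Adding two points to the given set shows that
$$\binom Ls(p_{\gamma+1}-p_\gamma)=\binom n\gamma\binom{m-2}{s-\gamma}-\binom n{\gamma-1}\binom{m-2}{s-\gamma-1}.$$
This is nonnegative, because $n\ge2\gamma$ and $m-2\ge2(s-\gamma)-1$. Hence $p_\gamma$ is nondecreasing.

Let $f_\gamma\le p_\gamma$ be the probability of exactly $\gamma-1$ common points, so that $f_1=p_1$. With $s'=s-\gamma+1\ge s/\gamma$ we have $2s'-1\le m\le L-t$. Therefore
$$\frac{f_{\gamma+1}}{f_\gamma}\ge\frac{n+1}\gamma\cdot\frac{s'(m-s')}{m(m-1)}\ge\frac x{2\gamma^2}.$$
Since $p_k\ge\max\{p_1,f_k\}$, Lemma 8 gives
$$p_k=\Omega_k\big((1+x)^{k-1}p_1\big)=\Omega_k\big(t(1+x)^{k-2}/c\big).$$
By the union bound, $\lfloor E/p_k\rfloor+1$ independent uniform $s$-sets succeed with positive probability. ∎

For sets of bounded size, the dependence on $L$ can be removed.

**Lemma 11.** Fix $k\ge2$, and let $M\ge t$ be an integer. There is a family of
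$$1+O_k\Big(\frac{c\,M(1+\sigma M)}{t(1+x)^{k-2}}\Big)$$
$s$-sets which rejects every set of index at least $k$ and size at most $M$.

*Proof.* Put $n_0=\lceil128M(1+\sigma M)\rceil$. If $L<n_0$, use Lemma 10. Otherwise $x\le2\sigma t$. Partition $[L]$ into $n\in[n_0,2n_0]$ full grains of size $b=\lfloor L/n_0\rfloor$ and one shorter, possibly empty, grain.

Mark each grain red with probability $\sigma$ and blue with probability $1/(2M)$, all marks being independent. Let $G$ be the union of the grains with at least one mark, and let $G_0$ be the union of the red grains. Fix $Y$ with $\nu\le|Y|\le M$, where $\nu=r+2k-1$. The following three events are independent:

1. At least $\sigma n+1$ full grains disjoint from $Y$ are marked.
2. No grain meeting $Y$ is blue.
3. $|Y|-2|Y\cap G_0|>r$.

Together they imply
$$|G|\ge s\qquad\text{and}\qquad|Y|-2|Y\cap G|>r.\tag{7}$$

Consider $n-M$ full grains disjoint from $Y$. The number of marked ones has mean at least
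$$(n-M)\Big(\sigma+\frac1{4M}\Big)\ge\sigma n+1+\frac n{8M},$$
and variance at most $n(1+\sigma M)/M$. By Chebyshev's inequality, the first event has probability at least $1/2$. The second also has probability at least $1/2$.

For the third event, take an inclusion-minimal collection $\mathcal S$ of grains containing at least $\nu$ points of $Y$. The other grains contribute a nonnegative amount to $|Y|-2|Y\cap G_0|$ with probability at least $1/2$. This follows by comparison with independent fair signs, since $\sigma\le1/2$. Let $\nu_1$ be the number of grains in $\mathcal S$ containing exactly one point of $Y$.

If $\nu_1\le\nu/2$, minimality gives $2(|\mathcal S|-1)-\nu_1<\nu$, so $|\mathcal S|\le3\nu/4+1$. The probability that no grain of $\mathcal S$ is red is then $\Omega_k(e^{\sigma t/4}(1-\sigma)^t)$.

If $\nu_1>\nu/2$, we also allow exactly $k-1$ red grains in $\mathcal S$, each containing one point of $Y$. The contribution of $\mathcal S$ is still at least $\nu-2(k-1)=r+1$. Since $|\mathcal S|\le\nu$, the allowed outcomes have probability at least
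$$\Big(1+\binom{\nu_1}{k-1}\sigma^{k-1}\Big)(1-\sigma)^\nu .$$

In both cases, (7) has probability $\Omega_k((1+x)^{k-1}p_1)$, which is $\Omega_k(t(1+x)^{k-2}/c)$ by Lemma 8. The event (7) depends on $Y$ only through the numbers of its points in the grains. There are at most $2^{n+1+M}$ possibilities for these numbers.

Take independent copies of $G$ and apply the union bound. Discard the copies with fewer than $s$ points, and shrink the others to size $s$. Shrinking preserves the second inequality in (7). ∎

We turn to large sets. A *test* is a vector in $\{0,\pm1\}^L$ with sum at most $D$, and a *weighing* is a test with sum zero. To *compare* two disjoint sets of equal size is to use the weighing which is $1$ on the first, $-1$ on the second, and $0$ elsewhere. Below, a *codeword* is any $s$-set.

**Lemma 12.**

(a) For a test $a$, two codewords force $a(Y)\le r$. For a weighing $a$, four codewords force $|a(Y)|\le r$.

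(b) For weighings $b_1,\dots,b_m$ with disjoint supports, at most $8m$ codewords force $\sum_ib_i(Y)^2\le r^2$.

*Proof.* (a) Increase entries of $a$, one unit at a time and never above $1$, until the sum is $D$. The number of zeros is then even, since $L\equiv D\pmod2$. Replace half of the zeros by $1$ and the rest by $-1$, and also make the opposite replacement. The average of the two resulting codewords is at least $a$ in every coordinate. For a weighing, apply this to $a$ and $-a$.

(b) Let $H$ be a Hadamard matrix whose order $q$ is a power of two with $m\le q<2m$. Apply (a) to the $q$ weighings $\sum_iH_{\nu i}b_i$. By orthogonality,
$$q\sum_ib_i(Y)^2=\sum_\nu\Big(\sum_iH_{\nu i}b_i(Y)\Big)^2\le qr^2 .$$
∎

Part (b) makes all but $r^2$ of the weighings vanish exactly. We use this to test divisibility. Put $R=(r+1)(4r^2+1)\le4t^3$.

**Construction 1.** Let $p,u\ge1$ be integers, and let $V\subseteq[L]$ have size $Rpu$. Write
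$$p=\sum_{i=0}^mn_i2^i,\qquad n_i\in\{2,3\}\ \text{ for } i<m,\qquad n_m\in\{1,2,3\}.$$
This is possible by induction, since every $p\ge4$ equals $2+2p'$ or $3+2p'$ with $p'\ge1$.

Split $V$ into $R$ *copies* of size $pu$. Split each copy into layers $0,\dots,m$, where layer $i$ has $n_i$ parts of size $2^iu$. The first part of layer $0$ is the *base* of the copy. Form four classes of weighings, each taken over all copies and all layers where the parts exist:

1. the first part of a layer against its second part;
2. the first part of a layer against its third part;
3. the first two parts of layer $i$ against the first part of layer $i+1$, for even $i$;
4. the same, for odd $i$.

Within each class the supports are disjoint. Apply Lemma 12(b) to each class. Also compare the first copy with each other copy, using Lemma 12(a).

**Lemma 13.** Construction 1 uses $O(R\ln(2p))$ codewords and forces $|Y\cap V|$ to be within $2Rr$ of a multiple of $p$. If $(r+1)u\le D$, then together with $O(R)$ further codewords it forces $|Y\cap V|\le2Rr$.

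*Proof.* The count follows from $m\le\log_2p$. Let $Y$ pass all the codewords, and call a copy *exact* if all its weighings in the four classes vanish on $Y$. At most $4r^2$ copies are not exact.

An exact copy contains $pz$ points of $Y$, where $z$ is the number of points of $Y$ in its base. The numbers of points of $Y$ in any two copies differ by at most $2r$. Hence $|Y\cap V|$ is within $2Rr$ of $Rpz$.

For the second claim, divide the copies into $4r^2+1$ groups of size $r+1$. The indicator of the union of the bases in a group is a test, and we apply Lemma 12(a) to it. Some group consists entirely of exact copies. Its $r+1$ bases contain at most $r$ points of $Y$, so one of these copies has $z=0$. ∎

**Corollary 14.**

(a) For every $U\subseteq[L]$, some $O(R\ln(2+|U|/D))$ codewords force $|Y\cap U|\le3Rr$.

(b) For every integer $p\ge1$, some $O(R\ln(2Rp))$ codewords force $|Y|$ to be within $5Rr$ of a multiple of $p$.

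*Proof.* (a) Put $u=\lfloor D/(r+1)\rfloor\ge1$ and $p=\lfloor|U|/(Ru)\rfloor\le2|U|/D$. If $p\ge1$, apply the second claim of Lemma 13 to $Rpu$ points of $U$. Split the remaining points into at most $R$ sets of size at most $u$, and use their indicators as tests.

(b) Put $u=\lfloor L/(Rp)\rfloor$. If $u\ge1$, apply the first claim of Lemma 13 to $Rpu$ points. Apply (a) to the remaining points, of which there are fewer than $Rp$. ∎

With $U=[L]$, part (a) rejects all large sets using $O(t^3\ln(2+\rho))$ codewords. To match Theorem 9, we need the following result.

**Theorem 15** (Alon and Vũ [1]). The largest absolute value of an entry of $A^{-1}$, over all invertible $n\times n$ matrices $A$ with entries in $\{0,1\}$, is $n^{(1/2+o(1))n}$.

**Lemma 16.** For every large $h$ there are an $h\times(h+1)$ matrix $B$ with entries $\pm1$ and a nonnegative integer vector $w=(w_0,\dots,w_h)$, with $Bw=0$ and $w_0>0$, such that
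$$\omega:=\sum_lw_l\le h^h,\qquad g:=\omega/w_0\ge h^{(1/2-o(1))h}.$$
Moreover, there is $\alpha\in\mathbb R^h$ with $\|\alpha\|_1\le h^h$ such that
$$\sum_ly_l=gy_0+\alpha\cdot By\qquad\text{for all }y\in\mathbb R^{h+1}.\tag{8}$$

*Proof.* Take $A$ of order $h-1$ from Theorem 15, with the large entry of $A^{-1}$ in column $j$. Append an all-ones row to $[\,e_j\mid A\mid0\,]$. The last $h$ columns are independent, and the kernel is spanned by a vector of the form $(1,-A^{-1}e_j,\ast)$.

Replace each of the first $h-1$ rows $v$ by $\mathbf 1-2v$. This gives a $\pm1$ matrix with the same kernel. Its signed maximal minors form an integer kernel vector whose entries are at most $h^{h/2}$ in absolute value. Change the signs of columns so that this vector becomes nonnegative. This defines $B$ and $w$.

Let $B'$ consist of the last $h$ columns of $B$. The vector $y-(y_0/w_0)w$ vanishes in coordinate $0$, and its other coordinates are $(B')^{-1}By$. Thus (8) holds with $\alpha$ equal to the vector of column sums of $(B')^{-1}$. Cramer's rule gives $\|\alpha\|_1\le h^{2+h/2}\le h^h$. ∎

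Used directly, the matrix $B$ would amplify the errors of the weighings. We therefore run many copies of it together through a Hadamard matrix. This leaves so few possible error patterns that one divisibility test excludes all the large sets which survive.

**Construction 2.** Assume that $\sigma>1/3$. Let $q\ge2$ be a power of two, and take $B,w$ from Lemma 16 with $g\ge4$ and $g^{q-1}\ge\rho$.

Choose disjoint sets $V_1,\dots,V_{q-1}$, possibly empty, as follows. The size of $V_1$ is the largest multiple of $\omega$ not exceeding $L/2$. The size of $V_{i+1}$ is the largest multiple of $\omega$ not exceeding $|V_i|/g$. Their total size is at most $2L/3<2s$.

Split $V_i$ into parts $V_{i,l}$ of size $|V_i|w_l/\omega$, for $0\le l\le h$. For $1\le j\le h$, let $b_{ij}$ be the vector equal to $B_{jl}$ on $V_{i,l}$ and to zero outside $V_i$. It is a weighing, because $Bw=0$. In particular, $|V_i|$ is even. Hence there is a vector $a_0$ with sum $D$ which is zero on $\bigcup_iV_i$ and $\pm1$ elsewhere.

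Take the following codewords.

1. Let $H$ be a Hadamard matrix of order $q$, with columns $0,\dots,q-1$, whose column $0$ is all ones. Take the $qh$ vectors
$$a_0+\sum_{i=1}^{q-1}H_{\nu i}b_{ij},\qquad1\le\nu\le q,\quad1\le j\le h .$$
Each is a $\pm1$ vector with sum $D$, and hence a single codeword. Also apply Lemma 12(a) to the test $-a_0$.

2. Choose $T_0\subseteq[L]\setminus V_1$ and $T_i\subseteq V_{i,0}$ for $1\le i\le q-2$, with $|T_i|=|V_{i+1}|$ in all cases. Compare $T_i$ with $V_{i+1}$ for $0\le i\le q-2$, using Lemma 12(a).

3. Apply Corollary 14(a) to
$$U=\big([L]\setminus(V_1\cup T_0)\big)\cup\bigcup_{i=1}^{q-2}(V_{i,0}\setminus T_i)\cup V_{q-1,0}.$$
Here $|U|\le q\omega+L/g^{q-1}\le q\omega+D$.

**Theorem 17.** If $\sigma>1/3$, then there is a family of at most $(2+o(1))\Lambda+O(c)$ codewords which forces $|Y|\le20t^4$. The term $o(1)$ depends only on $\rho$.

*Proof.* By Lemma 8, $c\ge(3/2)^t$. If $\rho$ is bounded by an absolute constant, Corollary 14(a) with $U=[L]$ uses $O(t^3)=O(c)$ codewords. We may thus assume that $\rho$ is large. We use Construction 2, and choose $q$ and $h$ at the end.

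Let $Y$ pass all the codewords of the construction, and put $v_{ij}=b_{ij}(Y)$. Step 1 gives $\sum_iH_{\nu i}v_{ij}\le2r$ for all $\nu$ and $j$.

We count the possible integer vectors $(v_{ij})_i$ for a fixed $j$ by Maurey's sampling argument [10]. The numbers
$$\pi_\nu=\frac1q\Big(1-\frac1{2t}\sum_{i=1}^{q-1}H_{\nu i}v_{ij}\Big)$$
form a probability distribution on the rows of $H$. Under it, column $i\ge1$ has mean $-v_{ij}/(2t)$. In particular, $|v_{ij}|\le2t$.

Sample $T=\lceil32t^2\ln(2q)\rceil$ rows independently from this distribution. By Hoeffding's inequality [6], a given column mean is estimated with error at least $1/(4t)$ with probability at most $1/q$. So some sample estimates all $q-1$ means with smaller error. That sample determines $(v_{ij})_i$ by rounding. Hence there are at most $q^{Th}$ possible arrays $(v_{ij})$.

Put $X_i=|Y\cap V_i|$ for $i<q$, and $X_q=0$. By Steps 2 and 3, there are integers $\epsilon_0,\dots,\epsilon_{q-1}$ of absolute value at most $4Rr$ such that
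$$|Y|=2X_1+\epsilon_0,\qquad|Y\cap V_{i,0}|=X_{i+1}+\epsilon_i\quad(1\le i<q).$$
By (8),
$$X_i=g(X_{i+1}+\epsilon_i)+\sum_j\alpha_jv_{ij}.$$
Thus the arrays $(v_{ij})$ and $(\epsilon_i)$ determine $|Y|$. Let $\mathcal L$ be the set of sizes of the sets which pass Construction 2. We have shown that
$$|\mathcal L|\le q^{Th}(8Rr+1)^q.$$
Moreover, $X_i\le h^h(X_{i+1}+4Rr+2t)$, so every member of $\mathcal L$ is at most $\exp(O(qh\ln h+\ln t))$.

Consider the positive integers $X-\epsilon$ with $X\in\mathcal L$, $X>5Rr$, and $|\epsilon|\le5Rr$. Each has $O(qh\ln h+\ln t)$ prime factors. Since the $n$th prime is $O(n^2)$, there is a prime $p$ which divides none of them and satisfies
$$\ln p=O(t^2h\ln^2q+q\ln t).$$
Add the codewords of Corollary 14(b) for this $p$. The enlarged family forces $|Y|\le5Rr\le20t^4$, and its size is at most
$$qh+O\big(t^5(h\ln^2q+h\ln h+q)\big).\tag{9}$$

Now choose the power of two $q$ with $\ln q=\sqrt{\ln\Lambda}+O(1)$. Let $h$ be the least integer with $h\ge\Lambda/q$ and $g^{q-1}\ge\rho$. Both choices depend only on $\rho$. Since $\ln(\Lambda/q)\sim\ln\ln\rho$, Lemma 16 gives $qh\le(2+o(1))\Lambda$.

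The error term in (9) is then $O(t^5\Lambda\ln\Lambda/q)$. If $t\le\ln^2\Lambda$, it is $O(\Lambda\ln^{11}\Lambda/q)=o(\Lambda)$. Otherwise $\Lambda<e^{\sqrt t}$, and the error term is $O(t^5e^{\sqrt t})=O((3/2)^t)=O(c)$. ∎

### C. Analysis of the Lower and Upper Bounds

We can now combine the three families.

**Theorem 18.** There are an absolute constant $K$ and a bounded function $\varepsilon(\rho)$, tending to zero as $\rho\to\infty$, such that for all integers $s\ge1$, $r\ge0$, and $L\ge2s+r+1$,
$$\max\{c,\ (2-\varepsilon(\rho))\Lambda\}\le N(L,s,r)\le Kc+(2+\varepsilon(\rho))\Lambda,$$
where $c=c(L,L-s,r+2)$, $\rho=L/(L-2s)$, and $\Lambda=\ln\rho/\ln\ln(16\rho)$. In particular,
$$N(L,s,r)=\Theta(c+\Lambda).$$

*Proof.* The lower bound follows from (1) and Theorem 9. For the upper bound we distinguish two cases.

**Case 1:** $t+7>10^{-4}L$. Then $L=O(t)$. An optimal $t$-avoiding family rejects all sets of index $1$. Lemma 10 with $k=2$ rejects all sets of larger index using $O(c)$ further codewords.

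**Case 2:** $t+7\le10^{-4}L$. Seven applications of Theorem 5 give a $(t+7)$-avoiding family of size at most $K_0^7c$. Let $Y$ have index $\gamma\le8$. Some member of this family misses $\min\{|Y|,t+\gamma-1\}$ points of $Y$. It then meets $Y$ in at most $\gamma-1$ points, and so rejects it.

If $\sigma\le1/3$, add three disjoint $s$-sets and put $M=3t$. One of the three contains at most $|Y|/3$ points of $Y$, so they force $|Y|\le3r\le M$. If $\sigma>1/3$, add the family of Theorem 17, which forces $|Y|\le M$ with $M=20t^4$.

It remains to reject the sets of index at least $9$ and size at most $M$. Since $x\ge\sigma t$, both choices of $M$ satisfy
$$M(1+\sigma M)=O\big(t(1+x)^7\big).$$
Hence Lemma 11 with $k=9$ rejects these sets using $O(c)$ codewords. The union of the three families forces $|Y|\le r$, and is therefore a PPRIC code.

The last assertion follows because $\Lambda=O(1)=O(c)$ when $\rho$ is bounded. ∎

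At high privacy the covering number can be eliminated from the estimate.

**Corollary 19.** The following statements hold for admissible parameters.

1. If $r$ is fixed and $\rho\to\infty$, then $N(L,s,r)=(2+o(1))\ln\rho/\ln\ln\rho$. In particular, $N(2s+r+1,s,r)=(2+o(1))\ln s/\ln\ln s$ as $s\to\infty$.
2. If $\rho\ge r+2$ and $L\ge4^{r+3}$, then $N(L,s,r)=\Theta(2^r+\Lambda)$.
3. If $r/L\to1$, then $N(L,s,r)=(1+o(1))\,c(L,L-s,r+2)$.

*Proof.* Suppose that $L\ge4^{t+1}$. We use the classical covering by hyperplanes. Label the points, as evenly as possible, by the nonzero vectors of $\mathbb F_2^{t+1}$. Each nonzero linear functional equals $1$ on at least
$$2^t\lfloor L/(2^{t+1}-1)\rfloor\ge L/2\ge s$$
points. Any $t$ labels are annihilated by some nonzero functional. Hence $c<2^{t+1}$.

Since $L\ge\rho$, this bound and Theorem 18 prove the first statement. If $\rho\ge t$, then Lemma 8 also gives
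$$c\ge(1-\sigma)^{-t}=2^t(1+1/\rho)^{-t}\ge2^t/e,$$
which proves the second.

For the third statement, $E=o(L)=o(t)$ in Lemma 10, and $c\ge t+1\to\infty$. With $k=2$, that lemma completes an optimal $t$-avoiding family to a PPRIC code by adding $o(c)$ codewords. ∎

For long records, the fraction of the record revealed to each server is $\Theta(\rho^{-2})$. Thus, for every fixed search radius, the scheme of [3], [13] reveals at most a fraction $\delta$ with
$$(1+o(1))\frac{\ln(1/\delta)}{\ln\ln(1/\delta)}$$
servers as $\delta\to0$, and no choice of masks does asymptotically better.

## V. Conclusion and Future Research

For all admissible parameters, $N(L,s,r)$ is within an absolute constant factor of the sum of two lower bounds. One is the covering number. The other comes from determinants of sign matrices and depends only on $s/L$. The first is attained exactly when it is smaller than $\binom{r+4}2$, and the second is attained asymptotically for fixed $r$ as the privacy tends to one.

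Our constant $K$ is large, and we have not tried to optimize it. We do not know whether $N(L,s,r)=(1+o(1))\max\{c,2\Lambda\}$ whenever this maximum tends to infinity. Nor do we determine the covering number itself; Lemma 8 and (2) locate it within a factor $O((1+x)\ln(2+x))$. It would also be interesting to extend Theorem 18 to larger alphabets and to the Johnson scheme.
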